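\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{prob}{Problem}[section]

\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\hgt}{ht}

\title{A short proof of Umirbaev's presentation of the tame automorphism group in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Umirbaev's theorem on the defining relations of the tame automorphism group of $F[x_1,x_2,x_3]$, where $F$ is any field of characteristic $0$. The proof does not use the Shestakov--Umirbaev reduction theorem.
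\end{abstract}

\section{Introduction}

Let $F$ be a field of characteristic $0$ and let $A=F[x_1,x_2,x_3]$. We write an automorphism $\theta$ of $A$ as the triple $(f_1,f_2,f_3)$ with $f_i=\theta(x_i)$. For $0\ne\alpha\in F$ and a polynomial $f$ not involving $x_i$, the {\em elementary} automorphism $\s(i,\alpha,f)$ sends $x_i$ to $\alpha x_i+f$ and fixes the other two variables. Products are compositions of maps, so that
\[
\theta\,\s(3,\alpha,P)=(f_1,\,f_2,\,\alpha f_3+P(f_1,f_2)).
\]
The elementary automorphisms generate the group $TA_3(F)$ of {\em tame} automorphisms.

In two variables every automorphism is tame \cite{Jung,Kulk}. Shestakov and Umirbaev \cite{SU1,SU2} showed that this fails in three variables. Their reduction theorem says that the degree of a nonaffine tame automorphism can be lowered, either by one elementary transformation or by an exceptional reduction of one of four types. Starting from that theorem, Umirbaev \cite{U} proved that three natural families of relations, (\ref{R1})--(\ref{R3}) below, define $TA_3(F)$. Wright \cite{Wr} deduced that $TA_3(F)$ is an amalgam of three subgroups.

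Kuroda \cite{Ku1,Ku2} rebuilt the reduction theory using differential forms and removed the fourth type. Lamy \cite{Lamy} recast Kuroda's argument on a simplicial complex and proved that the complex is simply connected, which is the geometric form of Umirbaev's theorem. His is the simplest earlier proof that we know, and the closest to ours. Both his proof and Umirbaev's rest on the reduction theorem, and hence on a long induction that keeps track of the exceptional reductions.

In this paper we prove Umirbaev's theorem (Theorem \ref{main}) directly. The new point is to measure an automorphism by the weight
\[
\max_{\{i,j,k\}=\{1,2,3\}}\bigl(\deg f_i+\deg(df_j\wedge df_k)\bigr)
\]
instead of the sum of the degrees. A step that lowers the degree but raises the weight now counts as going up. For the steps going down, the estimate on $2$-forms that used to require the induction follows from the definition and one degree inequality. These steps can therefore be described by looking at a single automorphism, with no information on how it was reached. Only one exceptional configuration remains (Definition \ref{special}).

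The other ingredients are known, and we include their proofs. Lemma \ref{twomax} and the inequality behind Lemma \ref{parachute} are due to Shestakov and Umirbaev \cite{SU1}; our proof of the latter follows Kuroda \cite{Ku1} and V\'en\'ereau \cite{V}. Degrees of forms with values in $\mathbb Z^3$ are used as in \cite{Ku2,Lamy}. From \cite{Lamy} we take the language of vertices, lines and good bases, and the practice of moving a path across a square. Our special bases are modelled on the Shestakov--Umirbaev condition of \cite{Ku2} and the $K$-reductions of \cite{Lamy}. Removing the highest point of a relation, as is also done in \cite{U}, goes back to Whitehead \cite{Wh}; its use for $TA_3(F)$ was suggested in \cite{SY}.

Section 2 contains three lemmas on degrees. In Section 3 we define a height and describe the steps that do not raise it. In Section 4 we prove the theorem and note that the wildness of the Nagata automorphism follows as well.

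\section{Degrees and weights of automorphisms}

Order $\mathbb Z^3$ first by the sum of the coordinates and then lexicographically. This well-orders $\N^3$, where $\N=\{0,1,2,\dots\}$. For $0\ne f\in A$ let $\bar f$ be the leading term of $f$. Its exponent $|f|\in\N^3$ is the {\em degree} of $f$, and $|0|=-\infty$. Polynomials of equal degree have proportional leading terms. For differential forms put
\[
\Bigl|\sum_{i_1<\dots<i_r} f_{i_1\dots i_r}\,dx_{i_1}\wedge\dots\wedge dx_{i_r}\Bigr|
=\max|f_{i_1\dots i_r}x_{i_1}\cdots x_{i_r}|,
\qquad |f,g|=|df\wedge dg|.
\]
Then
\[
|f\omega|=|f|+|\omega|,\qquad |\omega\wedge\eta|\le|\omega|+|\eta|,\qquad |df|=|f|\quad(f\notin F).
\]
Also $|\omega+\eta|\le\max\{|\omega|,|\eta|\}$, with equality if $|\omega|\ne|\eta|$. If $f,g$ are two components of an automorphism, then $0<|f,g|\le|f|+|g|$.

\begin{df}
The weight $\e(f,g,h)$ of an automorphism $(f,g,h)$ is the largest of
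\begin{equation}\label{three}
|f|+|g,h|,\qquad |g|+|f,h|,\qquad |h|+|f,g|.
\end{equation}
\end{df}

\begin{lm}\label{twomax}
The maximum in (\ref{three}) is attained at least twice. Thus the weight is the larger of any two of these terms.
\end{lm}

\begin{proof}
Let $D=\sum x_i\,\partial/\partial x_i$, so that $|Du|=|u|$ for $u\notin F$. Contracting $\Omega=df\wedge dg\wedge dh$ with $D$ gives the form
\[
(Df)\,dg\wedge dh+(Dg)\,dh\wedge df+(Dh)\,df\wedge dg,
\]
whose degree is $|\Omega|$. Its summands have the degrees (\ref{three}). If one of these exceeded the other two, it would equal $|\Omega|$. But each of the three is at least $|\Omega|$.
\end{proof}

For $P\in F[f,g]$ denote by $P_f,P_g$ the partial derivatives of $P$, and put
\[
\mu(P)=\max\{|fP_f|,\,|gP_g|\}.
\]

\begin{lm}\label{step}
Let $(f,g,h)$ be an automorphism, $P\in F[f,g]$, and $h'=h+P$.
\begin{itemize}
\item[(1)] The maximum of $\e(f,g,h)$, $\e(f,g,h')$, $\mu(P)+|f,g|$ is attained at least twice.
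\item[(2)] If $P\in F[f]$ and $|h'|\le|h|$, then $\e(f,g,h')\le\e(f,g,h)$, with equality if $|h'|=|h|$.
\end{itemize}
\end{lm}

\begin{proof}
Put $\Phi(u)=(f\,du\wedge dg,\ g\,df\wedge du)$, and let the degree of a pair be the larger of its two degrees. By Lemma \ref{twomax}, the degrees of $\Phi(h)$ and $\Phi(h')$ are the two weights. The difference $\Phi(h')-\Phi(h)=(fP_f,\,gP_g)\,df\wedge dg$ has degree $\mu(P)+|f,g|$. This gives (1). For (2), compute both weights from the last two terms of (\ref{three}) and note that $df\wedge dh'=df\wedge dh$.
\end{proof}

\begin{lm}\label{parachute}
Let $f,g$ be two components of an automorphism with $|f|<|g|$ and $|g|\notin\N|f|$. Suppose that $P\in F[f,g]$ and $|P|<\mu(P)$. Then $p|g|=q|f|$ for coprime integers $q>p\ge2$, and $\mu(P)\ge p|g|$.
\end{lm}

\begin{proof}
Regard $P$ as a polynomial in variables $X,Y$ of degrees $|f|,|g|$. Let $P^*(X,Y)$ be its highest homogeneous part, of degree $\delta$. Since $|P|<\mu(P)\le\delta$, we have $P^*(\bar f,\bar g)=0$. Hence $\bar g^p=\lambda\bar f^q$ for some $\lambda\in F$ and coprime $p,q$, and the hypotheses give $q>p\ge2$. The irreducible polynomial $Y^p-\lambda X^q$ generates the ideal of relations between $\bar f$ and $\bar g$. So
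\[
P^*=(Y^p-\lambda X^q)^kU,\qquad k\ge1,\quad U(\bar f,\bar g)\ne0,
\]
and $\delta\ge kp|g|$. The value of $\partial^kP^*/\partial Y^k$ at $(\bar f,\bar g)$ is $k!\,(p\bar g^{p-1})^kU(\bar f,\bar g)\ne0$. Therefore $|\partial^kP/\partial g^k|=\delta-k|g|$.

For any $S\in F[f,g]$, the identity $df\wedge dS=S_g\,df\wedge dg$ gives $|S_g|\le|S|+|f|$. Applying this $k-1$ times, we get $\delta-k|g|\le|P_g|+(k-1)|f|$. As $|f|+|g|<p|g|$, it follows that
\[
\mu(P)\ge|P_g|+|g|\ge kp|g|-(k-1)(|f|+|g|)\ge p|g|.\qedhere
\]
\end{proof}

\section{Reductions of tame automorphisms}

Denote by $\la f_1,\dots,f_r\ra$ the linear span of $1,f_1,\dots,f_r$ over $F$. A {\em vertex} is a space $v=\la f,g,h\ra$ with $(f,g,h)\in TA_3(F)$, and every triple that spans $v$ in this sense is a {\em basis} of $v$. Two bases differ by an affine automorphism, so all of them are tame.

A {\em line} of $v$ is a three-dimensional subspace $\la f,g\ra$ of $v$. Its {\em form} is $df\wedge dg$. The form is defined up to a scalar, and distinct lines of $v$ have nonproportional forms. Two vertices are {\em neighbours} if they have a line in common; in particular, a vertex is its own neighbour. If $(f,g,h)$ is a basis of $v$, the vertices containing $\la f,g\ra$ are the spaces $\la f,g,h+P\ra$ with $P\in F[f,g]$. Indeed, $F[f,g][h']=F[f,g][h]$ forces $h'\in F^*h+F[f,g]$.

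The {\em chart} of a tame automorphism $(f,g,h)$ is the set of vertices
\begin{equation}\label{chart}
\la f,\,g+Q,\,h+P\ra,\qquad Q\in F[f],\quad P\in F[f,g].
\end{equation}

A basis is {\em good} if its components have distinct degrees. A basis $(a,b,c)$ is {\em ordered} if $|a|<|b|<|c|$. These three degrees, and the {\em lower line} $\la a,b\ra$, depend only on $v$. Any basis can be made good, without raising degrees, by repeatedly subtracting from a component a scalar multiple of an earlier one. This process preserves the shape (\ref{chart}), and it leaves the first two components alone if their degrees already differ.

Two good bases of $v$ are related by permutations, scalings, and degree-preserving steps $h\mapsto h+\lambda f+\nu$ with $\lambda,\nu\in F$. By Lemma \ref{step}(2) they have the same weight, which we denote by $\e(v)$. Put also $m(v)=|a|+|b|$. For an arbitrary basis $(f,g,h)$ of $v$, the same lemma and the process above give
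\begin{equation}\label{anybasis}
\e(v)\le\e(f,g,h),\qquad m(v)\le|f|+|g|.
\end{equation}

\begin{df}\label{special}
A good basis $(f,g,h)$ is special if
\[
|h|<|g|,\qquad 2|g|=q|f|\ \text{ for an odd }q\ge3,\qquad |f,h|\ge|g|+|f,g|.
\]
A vertex is special if it has a special basis.
\end{df}

\begin{df}
Put $H(v)=(\e(v),m(v))$. The height $\hgt(v)$ is $(\e(v),m(v),0)$ if $v$ is special and $(\e(v),m(v),1)$ otherwise. Values of $H$, and heights, are compared lexicographically.
\end{df}

Heights are well-ordered, and $v_0=\la x_1,x_2,x_3\ra$ is strictly lower than every other vertex. Indeed, $\e(v_0)=(1,1,1)$. In an ordered basis of any other vertex, $c$ is not affine, so the coordinates of $|c|+|a,b|$ add up to at least $4$.

\begin{lm}\label{sp}
Let $v$ have a special basis $(f,g,h)$ and an ordered basis $(a,b,c)$.
\begin{itemize}
\item[(1)] We have $\e(v)=|g|+|f,h|=|f|+|g,h|$ and $|g|<|f,h|\le|f|+|h|$.
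\item[(2)] Exactly one line of $v$, namely $\la f,g\ra$, has a form of smaller degree than the form of the lower line $\la f,h\ra$.
\item[(3)] If $2|a|\le|b|$, then $(f,h,g)$ is ordered.
\item[(4)] If $Q\in F[a]$ and $|b+Q|=|b|$, then $\la a,b+Q,c\ra$ is special.
\end{itemize}
\end{lm}

\begin{proof}
Since $|h|+|f,g|<|g|+|f,h|$, statement (1) follows from Lemma \ref{twomax} and the definition. Consequently $|f,g|<|f,h|<|g,h|$. The form of any line of $v$ is a linear combination of these three forms over $F$, and (2) follows. By (1) we have $2|h|>2|g|-2|f|\ge|f|$, which gives (3).

In (4) we may assume that $Q\notin\la a\ra$, so that $2|a|\le|b|$. By (3), $\la f,g\ra=\la a,c+\lambda b\ra$ for some $\lambda\in F$, and thus $(a,c+\lambda b,b)$ is a special basis. Substituting $b+Q$ for $b$ in this triple changes none of the degrees occurring in Definition \ref{special}.
\end{proof}

The next two propositions describe the steps that do not raise the height.

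\begin{pr}\label{other}
Let $w$ be a neighbour of $v$ with $H(w)\le H(v)$, and let $(a,b,c)$ be any ordered basis of $v$. If $w$ does not contain $\la a,b\ra$, then one of the following holds.
\begin{itemize}
\item[(i)] We have $2|a|\le|b|$ and $w=\la a,b+Q_1,c+Q_2\ra$, where $Q_1,Q_2\in F[a]$ have degree at most $|b|$.
\item[(ii)] The degree $|c|$ is a multiple of $|a|$ or of $|b|$. Some chart contains a sequence of successive neighbours $v,w_1,w_2,w$ such that $w_1\supset\la a,b\ra$ and $\e(w_1),\e(w_2)<\e(v)$.
\item[(iii)] The vertex $v$ has a special basis $(f,g,h)$ with $\la f,g\ra\subset w$.
\end{itemize}
\end{pr}

\begin{proof}
Write the common line as $\la f,g\ra$ with $|f|<|g|$. Choose good bases $(f,g,h)$ of $v$ and $(f,g,h')$ of $w$ with $h'=h+P$, $P\in F[f,g]$. The common line is not the lower line of $v$, so $|h|<|g|$. Hence $m(v)=|f|+|h|$ and $m(w)=|f|+\min\{|g|,|h'|\}$. The hypothesis gives $\e(w)\le\e(v)$, and moreover
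\begin{equation}\label{alt}
|h'|\le|h|\qquad\text{or}\qquad\e(w)<\e(v).
\end{equation}

Suppose that $P\in F[f]$. If $|h'|>|h|$, then $\e(v)\le\e(w)$ by Lemma \ref{step}(2), contrary to (\ref{alt}). So $|P|\le|h|$. Also $2|f|\le|P|$, because $w\ne v$. Thus $\la f\ra=\la a\ra$ and $|h|=|b|$. The linear map that fixes $1,f,g$ and sends $h$ to $h+P$ carries $v$ onto $w$. It fixes $a$ and adds scalar multiples of $P$ to $b$ and $c$. This is (i).

Now suppose that $P\notin F[f]$, so that $\mu(P)\ge|g|>|h|$. By Lemma \ref{step}(1) we have $\mu(P)+|f,g|\le\e(v)$, with equality if $\e(w)<\e(v)$. Since $|h'|+|f,g|\le\e(w)$, either alternative in (\ref{alt}) gives $|h'|<\mu(P)$. Therefore $|P|<\mu(P)$, and
\begin{equation}\label{key}
\max\{|h|,|h'|\}+|f,g|<\mu(P)+|f,g|\le\e(v)=|g|+|f,h|.
\end{equation}
The final equality follows from the preceding inequalities and Lemma \ref{twomax}.

If $|g|=k|f|$ with $k\in\N$, choose $g'=g-\lambda f^k$ with $|g'|<|g|$. Put $w_1=\la f,g',h\ra$ and $w_2=\la f,g',h'\ra$. All four vertices lie in the chart of $(f,g,h)$. For $y=h$ and for $y=h'$ we have
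\[
|g'|+|f,y|<|g|+|f,y|\le\e(v),\qquad |y|+|f,g'|=|y|+|f,g|<\e(v).
\]
By Lemma \ref{twomax} and (\ref{anybasis}), this proves (ii).

If $|g|\notin\N|f|$, then Lemma \ref{parachute} and (\ref{key}) give $p|g|=q|f|$ with coprime $q>p\ge2$, and
\[
(p-1)|g|+|f,g|\le|f,h|\le|f|+|h|<2|g|.
\]
So $p=2$ and $(f,g,h)$ is special. This is (iii).
\end{proof}

\begin{pr}\label{lower}
Let $(f,g,h)$ be a special basis of $v$. If a vertex $w$ contains the lower line $\la f,h\ra$ and $\hgt(w)\le\hgt(v)$, then $w=\la f,g+Q,h\ra$ with $Q\in F[f]$ and $|Q|<|g|$.
\end{pr}

\begin{proof}
Choose a good basis $(f,g',h)$ of $w$ with $g'=g+R$, $R\in F[f,h]$. Lemmas \ref{step}(1) and \ref{sp}(1) give $|fR_f|,|hR_h|\le|g|$. Hence the form $R_{hf}\,df\wedge dh=dR_h\wedge dh$ has degree at most $|g|<|f,h|$, which forces $R_{hf}=0$. So $R=Q+S$, where $Q\in F[f]$, $S\in F[h]$, and $|Q|,|S|\le|g|$. In fact $|Q|<|g|$, since $|g|\notin\N|f|$.

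It remains to show that $S\in\la h\ra$. The triple $(f,g+Q,h)$ is a special basis of a vertex of the same height as $v$, so we may assume that $Q=0$. Suppose that $S\notin\la h\ra$. Then $2|h|\le|g|<|f|+|h|$, so $|h|<|f|$. By Lemma \ref{sp}(1),
\[
|g',h|=|g,h|=|f,h|+|g|-|f|>2|g|-|f|\ge2|f|.
\]
Thus $|g'|\ge|g',h|-|h|>|f|$, and $\la f,h\ra$ is also the lower line of $w$. Moreover $\e(w)\ge|f|+|g',h|=\e(v)$. As $\hgt(w)\le\hgt(v)$, the vertex $w$ must be special.

On the other hand, $df\wedge dg'=df\wedge dg+S_h\,df\wedge dh$ and $|S_h|\ge|h|>|g|-|f|$. Hence
\[
|f,h|<|g',h|<|f,g'|.
\]
No line of $w$ can then have a form of degree less than $|f,h|$. This contradicts Lemma \ref{sp}(2).
\end{proof}

\section{Defining relations of the tame automorphism group}

For $k\ne s$ put
\[
(ks)=\s(s,-1,x_k)\,\s(k,1,-x_s)\,\s(s,1,x_k).
\]
This automorphism interchanges $x_k$ and $x_s$. Umirbaev's relations, which are verified by substitution, are
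\begin{align}
\s(i,\alpha,f)\,\s(i,\beta,g)&=\s(i,\alpha\beta,\beta f+g),\label{R1}\\
\s(i,\alpha,f)^{-1}\s(j,\beta,g)\,\s(i,\alpha,f)&=\s(j,\beta,\s(i,\alpha,f)^{-1}(g)),\label{R2}\\
(ks)^{-1}\s(i,\alpha,f)\,(ks)&=\s(j,\alpha,(ks)(f)).\label{R3}
\end{align}
In (\ref{R2}), $i\ne j$ and $f$ involves neither $x_i$ nor $x_j$. In (\ref{R3}), $x_j=(ks)(x_i)$.

Let $G$ be the abstract group with generators $\s(i,\alpha,f)$ and these relations, and let $\pi:G\to TA_3(F)$ be the natural surjection. We use three subgroups of $G$. The subgroup $L$ is generated by the affine generators, and $\pi(L)$ is the affine group. The subgroup $T$ is generated by the $\s(i,\alpha,f)$ with $f\in F[x_1,\dots,x_{i-1}]$. The subgroup $E\subset T$ consists of all $\s(3,\alpha,f)$.

\begin{lm}\label{inj}
The map $\pi$ is injective on $T$ and on $L$. An element of $T$ with affine image belongs to $L$.
\end{lm}

\begin{proof}
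By (\ref{R1}) and (\ref{R2}), every element of $T$ can be written as
\[
\s(3,\alpha_3,f_3)\,\s(2,\alpha_2,f_2)\,\s(1,\alpha_1,f_1),\qquad f_i\in F[x_1,\dots,x_{i-1}].
\]
Its image has components $\alpha_ix_i+f_i$. This proves both claims about $T$.

For $L$ we use the classical argument for the Bruhat decomposition. Let $B=T\cap L$, and let $W$ be generated by the elements $(ks)$. By (\ref{R1}), $(ks)$ is conjugate to $\s(s,-1,0)\s(k,1,-x_s)$, whose square is $1$ by (\ref{R1}) and (\ref{R2}). By (\ref{R3}), conjugation by $(ks)$ permutes the indices in the definition of $(ij)$. Hence $(ks)=(sk)$ and $(12)(23)(12)=(13)=(23)(12)(23)$. So $W$ is a quotient of $S_3$, and $\pi$ maps it isomorphically onto the permutations of the variables. By (\ref{R3}), $B$ and $W$ generate $L$.

We claim that $L=BWB$. It suffices to show that $rB\tau\subset BWB$ for $\tau\in W$ and $r=(ij)$, $j=i+1$. Put $e_{kl}(\lambda)=\s(l,1,\lambda x_k)$. Each element of $B$ has the form $t\,e_{ij}(\lambda)$, where $t\in B$ and $\pi(t)(x_j)$ does not involve $x_i$. Applying (\ref{R3}) to the three factors of $t$ gives $rtr^{-1}\in B$. So we need only consider $r\,e_{ij}(\lambda)\tau$ with $\lambda\ne0$. We have
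\[
r\,e_{ij}(\lambda)\in B\,e_{ji}(\lambda^{-1}).
\]
For $\lambda=-1$ this is the definition of $(ij)$, and conjugation by $\s(i,-\lambda^{-1},0)$ gives the general case. By (\ref{R3}), one of $\tau^{-1}e_{ij}(\lambda)\tau$ and $\tau^{-1}e_{ji}(\lambda^{-1})\tau$ lies in $B$. Accordingly, $r\,e_{ij}(\lambda)\tau$ lies in $r\tau B$ or in $B\tau B$. The claim follows.

Finally, let $\pi(t_1\tau t_2)=1$ with $t_1,t_2\in B$ and $\tau\in W$. Then the permutation $\pi(\tau)$ is triangular, so $\tau=1$. Thus $t_1t_2=1$ by injectivity on $T$.
\end{proof}

A {\em path} is a finite sequence of vertices in which consecutive terms are neighbours. Call two paths {\em equivalent} if one is obtained from the other by finitely many operations of the following kind: a subpath lying in a chart is replaced by a path with the same ends lying in the same chart.

The coset $\gamma L\in G/L$ {\em lies over} the vertex with basis $\pi(\gamma)$. Its {\em neighbours} are the cosets $\gamma\rho\s L$ with $\rho\in L$ and $\s\in E$. By (\ref{R3}), we get the same cosets if $\s$ runs over all generators of $G$. The group $G$ acts on the left on cosets and on vertices, preserving all these notions.

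\begin{lm}\label{lift}
A path has a unique lift to a sequence of neighbouring cosets, once a lift of its first vertex is chosen. Lifts of equivalent paths that begin at the same coset end at the same coset.
\end{lm}

\begin{proof}
For the first statement it is enough, by translation, to show that the neighbours of $L$ map bijectively to those of $v_0$. Surjectivity follows from the description of neighbours in Section 3. For injectivity, after a further translation by an element of $L$, suppose that $\s L$ and $\rho\s'L$ lie over the same vertex $w$, where $\s,\s'\in E$ and $\rho\in L$. If $w=v_0$, then $\s,\s'$ are affine and both cosets equal $L$. Otherwise
\[
\la x_1,x_2\ra=w\cap v_0=\pi(\rho)\la x_1,x_2\ra .
\]
By Lemma \ref{inj}, $\rho$ is then a product of elements of $E$ and of generators $\s(i,\alpha,f)$ with $i\le2$ and $f$ free of $x_3$. So $\rho$ normalizes $E$ by (\ref{R2}), and $\rho\s'L=\s''L$ with $\s''\in E$. The element $\s^{-1}\s''\in E$ has affine image. Hence $\s''L=\s L$.

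For the second statement, consider the chart of $\pi(\gamma)$. By Lemma \ref{inj}, each of its vertices has exactly one lift of the form $\gamma tL$ with $t\in T$. Multiplying $\gamma$ by an element of $\ker\pi$, we can make this family contain any prescribed lift of one of these vertices. It therefore suffices to show that members of the family lying over neighbours are neighbours.

By translation we may take the two cosets to be $L$ and $tL$. Multiplying $t$ on the right by an element of $T\cap L$, we may assume that $\pi(t)=(x_1,x_2+Q,x_3+P)$, where $Q$ and $P$ have no constant or linear terms. This vertex shares a line with $v_0$ only if $Q$ and $P$ are linearly dependent. If $Q=0$, then $t\in E$. If $P=\lambda Q$, then injectivity on $T$ gives $t=\rho\,\s(2,1,Q)\rho^{-1}$ with $\rho=\s(3,1,-\lambda x_2)\in L$. In both cases $tL$ is a neighbour of $L$.
\end{proof}

\begin{theor}[Umirbaev \cite{U}]\label{main}
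For every field $F$ of characteristic $0$, the generators $\s(i,\alpha,f)$ and the relations (\ref{R1})--(\ref{R3}) form a presentation of $TA_3(F)$.
\end{theor}

\noindent{\bf Plan of the proof.}
Let $\gamma\in\ker\pi$. By (\ref{R1}), $\gamma$ is a product $\s_1\cdots\s_n$ of generators. The cosets $\s_1\cdots\s_iL$, $0\le i\le n$, lift a path from $v_0$ to $v_0$. Define the {\em exponent} of a path to be the pair consisting of its greatest height and the number of its terms of that height. Among the paths equivalent to ours, choose one whose exponent is lexicographically least.

Suppose that it contains a vertex other than $v_0$. Then its first highest term $v$ is not an end. The terms $u$ and $w$ just before and after it satisfy
\begin{equation}\label{peak}
\hgt(u)<\hgt(v),\qquad \hgt(w)\le\hgt(v).
\end{equation}
Lemma \ref{reduce} below then gives an equivalent path of smaller exponent, a contradiction. So the chosen path is constant. By Lemma \ref{lift} we have $\gamma L=L$, and by Lemma \ref{inj} we have $\gamma=1$. It remains to prove the following.

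\begin{lm}\label{reduce}
A path $u,v,w$ satisfying (\ref{peak}) is equivalent to a path all of whose interior terms are lower than $v$.
\end{lm}

\begin{proof}
If $w$ is as in Proposition \ref{other}(ii), replace $v,w$ by $v,w_1,w_2,w$. It then suffices to treat the path $u,v,w_1$. The same applies to $u$. We may thus assume that each of $u,w$ either contains the lower line of $v$ or is as in (i) or (iii) of that proposition. We shall find a common neighbour $z$ of $u$ and $w$, lower than $v$, such that $u,v,w,z$ lie in one chart.

\smallskip
{\bf Case I: $v$ has a special basis $(f,g,h)$.}
Each of $u,w$ has the form (\ref{chart}) with $|Q|<|g|$. For a vertex containing the lower line, this is Proposition \ref{lower}. In case (i) it holds because $(f,h,g)$ is ordered, by Lemma \ref{sp}(3). In case (iii) it holds with $Q=0$, by Lemma \ref{sp}(2).

Choose good bases $(f,g_1,h_1)$ of $u$ and $(f,g_2,h_2)$ of $w$ of this form, and put $z=\la f,g_2,h_1\ra$. Since $g_2-g_1\in F[f]$ and $|g_1|=|g_2|$, Lemma \ref{step}(2) gives $H(z)=H(u)$. Since $v$ is special, (\ref{peak}) gives $H(u)<H(v)$. So $z$ is lower than $v$.

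\smallskip
{\bf Case II: $v$ is not special.}
Case (iii) does not occur. Let $(a,b,c)$ be an ordered basis of $v$. Then $u$ and $w$ have good bases $(a,b_1,c_1)$ and $(a,b_2,c_2)$ with
\[
b_i\in b+F[a],\qquad |b_i|\le|b|,\qquad c_i\in c+F[a,b].
\]

Suppose first that $\min\{|b_1|,|b_2|\}<|b|$. Choose $\{i,j\}=\{1,2\}$ with $|b_i|\le|b_j|$, and put $z=\la a,b_i,c_j\ra$. By (\ref{anybasis}) and Lemma \ref{step}(2),
\[
\e(z)\le\e(a,b_j,c_j)\le\e(v),\qquad m(z)\le|a|+|b_i|<m(v).
\]
So $z$ is lower than $v$.

Suppose now that $|b_1|=|b_2|=|b|$, and put $z=\la a,b_2,c_1\ra$. Then $H(z)=H(u)$ by Lemma \ref{step}(2). If $H(u)<H(v)$, we are done. If $H(u)=H(v)$, then $u$ is special by (\ref{peak}), and $(a,b_1,c_1)$ is ordered because $m(u)=|a|+|b|$. By Lemma \ref{sp}(4), $z$ is special too. Hence $\hgt(z)=\hgt(u)<\hgt(v)$.
\end{proof}

Theorem \ref{main} is proved. The same lemma yields the best-known consequence of the reduction theorem.

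\begin{co}[Shestakov--Umirbaev \cite{SU2}]
Put $\Delta=x_1^2-x_2x_3$. The Nagata automorphism $(x_1+\Delta x_3,\ x_2+2\Delta x_1+\Delta^2x_3,\ x_3)$ is not tame.
\end{co}

\begin{proof}
Every vertex $v\ne v_0$ has a lower neighbour. Indeed, on a path of least exponent from $v_0$ to $v$, the first highest term must be the last term, by Lemma \ref{reduce}.

If the Nagata automorphism were tame, its vertex $v$ would have an ordered basis with $|a|=(0,0,1)$, $|b|=(2,0,1)$, $|c|=(4,0,1)$. No two of these vectors are proportional. So every vertex with these degrees is nonspecial and has weight $|a|+|b|+|c|$, and cases (ii) and (iii) of Proposition \ref{other} cannot occur.

Let $w$ be a lower neighbour of $v$. In case (i), $w$ has the same three degrees as $v$. Otherwise $w$ has a good basis $(a,b,c+P)$ with $0\ne P\in F[a,b]$, and $\e(w)\le\e(v)$ gives $|P|\le|c|$. But $|P|\in\N|a|+\N|b|$, and this set does not contain $|c|$. So again the degrees are the same. Hence $\hgt(w)=\hgt(v)$, a contradiction.
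\end{proof}

Characteristic $0$ is used throughout Sections 2 and 3, beginning with the equality $|df|=|f|$. Kuroda \cite{Ku3} has recently extended the reduction theorem to characteristic at least $7$, which suggests the following question.

\begin{prob}
Is there a height for which Lemma \ref{reduce} holds in positive characteristic?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Jung} H.\,W.\,E.~Jung, \"Uber ganze birationale Transformationen der Ebene, J. Reine Angew. Math. 184 (1942), 161--174.

\bibitem{Kulk} W.~van der Kulk, On polynomial rings in two variables, Nieuw Arch. Wisk. (3) 1 (1953), 33--41.

\bibitem{Ku1} S.~Kuroda, A generalization of the Shestakov--Umirbaev inequality, J. Math. Soc. Japan 60 (2008), 495--510.

\bibitem{Ku2} S.~Kuroda, Shestakov--Umirbaev reductions and Nagata's conjecture on a polynomial automorphism, Tohoku Math. J. 62 (2010), 75--115.

\bibitem{Ku3} S.~Kuroda, Nagata's conjecture on a polynomial automorphism in positive characteristic, arXiv:2609.14611.

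\bibitem{Lamy} S.~Lamy, Combinatorics of the tame automorphism group, Ann. Fac. Sci. Toulouse Math. (6) 28 (2019), 145--207.

\bibitem{SU1} I.\,P.~Shestakov and U.\,U.~Umirbaev, Poisson brackets and two-generated subalgebras of rings of polynomials, J. Amer. Math. Soc. 17 (2004), 181--196.

\bibitem{SU2} I.\,P.~Shestakov and U.\,U.~Umirbaev, The tame and the wild automorphisms of polynomial rings in three variables, J. Amer. Math. Soc. 17 (2004), 197--227.

\bibitem{SY} V.~Shpilrain and J.-T.~Yu, Peak reduction technique in commutative algebra, arXiv:math/9912156.

\bibitem{U} U.\,U.~Umirbaev, Defining relations of the tame automorphism group of polynomial algebras in three variables, J. Reine Angew. Math. 600 (2006), 203--235; arXiv:math/0607028.

\bibitem{V} S.~V\'en\'ereau, A parachute for the degree of a polynomial in algebraically independent ones, Math. Ann. 349 (2011), 589--597.

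\bibitem{Wh} J.\,H.\,C.~Whitehead, On equivalent sets of elements in a free group, Ann. of Math. (2) 37 (1936), 782--800.

\bibitem{Wr} D.~Wright, The generalized amalgamated product structure of the tame automorphism group in dimension three, Transform. Groups 20 (2015), 291--304; arXiv:1310.8325.

\end{thebibliography}

\end{document}
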